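\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\T}{^{\mathsf T}}
\begin{document}

\title{Classical Tracking of Quantum Trajectories with Time-Uniform Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations have shown that a classical particle filter can follow the trajectory of a continuously measured nonlinear quantum oscillator. They do not reach high temperatures, where such a filter is most needed. We construct a particle filter for this regime, with positive weights and three real variables per particle, and we bound the distance between its large-particle limit and the optimal quantum filter. The time-averaged error in position has a bound that does not grow with time, and the error in the full conditional state grows at most as $\sqrt t$. Both bounds allow a quartic trap and feedback of any form. For thermal occupation $\bar n$ and position moments of thermal size, the root-mean-square position error is $O(\bar n^{-1+a})$ for any $a>0$ at fixed nonlinearity, and $O(\bar n^{-2})$ in the semiclassical limit.
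\end{abstract}

\section{Introduction}\label{intro}

The best estimate of a continuously observed quantum system is the solution of a stochastic master equation (SME) driven by the measurement record~\cite{Bel,WM}. For a linear oscillator in a Gaussian state, the SME is a Kalman filter~\cite{DJ}. Finite-dimensional filters for nonlinear systems are known only in special cases~\cite{Emerson}, and the basis needed for direct integration grows with the temperature. Classical approximations are therefore attractive. Conditions for a measured system to follow a classical path were derived in~\cite{BHJ}, and weighted phase-space trajectories were used to simulate conditional states in~\cite{Hush}.

Ralph, Maskell, Ransom and Ulbricht~\cite{RMRU} applied a bootstrap particle filter~\cite{Gordon} to a feedback-cooled bead in a quartic optical trap. They found good numerical agreement with the SME over two hundred oscillator cycles for $k_BT\le 2$, and proposed the method for higher temperatures. They gave no error bound, and the cost of the SME makes a numerical check at high temperature impractical.

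The closest rigorous results concern the unconditioned master equation. Hern\'andez, Ranard and Riedel~\cite{HRR1,HRR2} approximate its solution by a mixture of Gaussian packets. For diffusion of strength $D_0$ their error is of order $t(\hbar^2D_0^{-3/2}+\hbar^{1/2})$, and the resulting threshold $D_0\sim\hbar^{4/3}$ is sharp~\cite{HRR3}. Galkowski and Zworski~\cite{GZ}, Li~\cite{Li} and Smith~\cite{Smith} give related estimates in the Hilbert--Schmidt and trace norms. At fixed diffusion, Li's estimate gives correspondence up to times of order $\hbar^{-2}$. These bounds grow linearly in time, exclude quartic traps, and do not treat conditioning or feedback. We know of no earlier time-uniform bound between a classical filter and the SME of an anharmonic oscillator.

In this paper, we prove such a bound for the quantum model of~\cite{RMRU}, using a modified classical filter. We also bound the error in the whole conditional state. In semiclassical units this error is $O(\hbar^2(1+\sqrt t))$, so it is small up to times of order $\hbar^{-4}$. The results require the thermal decoherence rate to exceed a fixed multiple of the trap frequency.

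Several ingredients are established. Gaussian packets with locally harmonic dynamics go back to Heller~\cite{Heller}. Localisation and the moving basis come from quantum state diffusion~\cite{SBP}. The freedom to choose an unravelling is described in~\cite{Rigo,WD}, and the Gaussian ensembles it can produce in~\cite{WV}. Tsang~\cite{Tsang} related the error of a mismatched quantum filter to the relative entropy of the records. Our contribution is an adaptive unravelling in which the position of the bead, relative to a classical particle, has an exactly Gaussian distribution at all times, despite the nonlinearity. This closes the localisation estimate and bounds the rate at which relative entropy is produced.

Section~\ref{qse} collects the facts we need about SMEs. Section~\ref{model} describes the bead and the classical filter. Section~\ref{results} states and proves the error bounds and examines their temperature dependence. Section~\ref{conclusions} summarises the work.

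\section{Quantum State Estimation}\label{qse}

We set $\hbar=1$ and write $\mathcal D[C]\rho=C\rho C^\dagger-\frac12\{C^\dagger C,\rho\}$. Suppose that a Lindblad generator $\mathcal L$ contains the terms $\mathcal D[C_j]$, and that these channels are monitored, giving records $Y_j$. The linear form of the SME is~\cite{WM,WD}
\begin{equation}\label{lin}
d\tilde\rho=\mathcal L\tilde\rho\,dt+\sum_j\big(C_j\tilde\rho+\tilde\rho C_j^\dagger\big)dY_j .
\end{equation}
The $C_j$ may depend on the past records. The conditional state is $\tilde\rho/\Tr\tilde\rho$, and we write $\langle\cdot\rangle$ for its expectation values. Let $P_0$ be the law under which the $Y_j$ are independent Wiener processes. With $\hat h_j=C_j+C_j^\dagger$, the physical law $Q$ of the records is given by
\begin{equation}\label{dens}
\frac{dQ}{dP_0}=\Tr\tilde\rho=\exp\sum_j\Big(\int\langle\hat h_j\rangle dY_j-\frac12\int\langle\hat h_j\rangle^2dt\Big).
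\end{equation}
Under $Q$, the innovations $dY_j-\langle\hat h_j\rangle dt$ are Wiener increments. As is usual in this field, we assume that the SMEs are well posed, with all moments of $\hat x$ and $\hat p$ bounded on finite time intervals, so that It\^o's rule applies to polynomial observables.

All of our channels are linear in $\hat x$ and $\hat p$. Such a channel is specified by a real linear function $h(z)=h_xx+h_pp$ of $z=(x,p)$ and a real vector $v$:
\begin{equation}\label{chan}
C=\tfrac12\hat h+i(v_p\hat x-v_x\hat p).
\end{equation}
The commutation relation gives two rules for the Wigner function $W$. First, $C\rho+\rho C^\dagger$ corresponds to $(h-v\cdot\nabla)W$. Second, $\mathcal D[C]$ acts as a Fokker--Planck operator with
\begin{equation}\label{rule}
\text{drift }\ \tfrac12h(v)\,z,\qquad \text{noise covariance }\ vv\T+\tfrac14(h_p,-h_x)(h_p,-h_x)\T .
\end{equation}
Two sums of such dissipators are equal whenever their total drifts and covariances agree.

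We compare states with the Bures distance, $B(\rho,\rho')^2=2-2\|\sqrt\rho\sqrt{\rho'}\|_1$. It is a metric, it decreases under quantum channels, its square is jointly convex, and $\|\rho-\rho'\|_1\le2B$~\cite{Watrous}. It also controls unbounded observables. Suppose that an observable $O$ has means differing by $\Delta$ in the two states, with standard deviations $\sigma_1,\sigma_2$. Choose purifications at distance $B$ and apply the Cauchy--Schwarz inequality to $O-\Tr[O\rho]$. This gives
\begin{equation}\label{means}
\Delta\le B\,(\sigma_1+\sigma_2+\Delta).
\end{equation}

\section{Levitated Bead and Classical Tracking Model}\label{model}

The quantum model is that of~\cite{RMRU}. With $V(x)=x^2/2+\gamma x^4/4$ and $\gamma\ge0$,
\begin{align}
\hat H&=\tfrac12\hat p^2+u_tV(\hat x)+\tfrac\Gamma4(\hat x\hat p+\hat p\hat x),\nonumber\\
\mathcal L&=-i[\hat H,\cdot\,]+2k\mathcal D[\hat x]+\Gamma(\bar n+1)\mathcal D[\hat a]+\Gamma\bar n\mathcal D[\hat a^\dagger].\label{L}
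\end{align}
Here $k>0$ is the measurement strength, $\Gamma$ is the damping rate, and $\bar n$ is the thermal occupation, which is close to $k_BT$ when large. One channel is observed, with efficiency $\eta>0$. It is $C_0=c\hat x/2$, where $c=\sqrt{8k\eta}$. We call its record $y$ and the resulting conditional state $\rho_c$.

The trap stiffness $u_t\in(0,2]$ may be any function of the past of $y$, held constant between the points of a time grid. The bounds do not depend on the grid. This includes the cooling law $u=1+\alpha\sin2\phi$ of~\cite{RMRU}, with the phase computed by any filter.

Let $D=\Gamma(\bar n+\frac12)$. By (\ref{rule}), the dissipators in (\ref{L}) have drift $-\Gamma z/2$ and covariance $\mathbf D=\diag(D,D+2k)$. Hence $\mathcal L$ acts on $W$ as the adjoint of
\begin{equation}\label{G}
\mathcal G=f\cdot\nabla+\tfrac12\mathbf D:\nabla^2+\tfrac{\gamma u}{4}\,x\,\partial_p^3,\qquad f(x,p)=\big(p,\,-uV'(x)-\Gamma p\big).
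\end{equation}
The third derivative is the only term with no classical counterpart.

We assume from now on that
\begin{equation}\label{regime}
0<\Gamma\le1,\qquad D\ge\max(8,4k\eta).
\end{equation}
The filter has one tuning parameter, $\mu\in[2,D/4]$. Set $s^2=\mu/2D$ and $\sigma^2=D/2\mu$, so that $s\sigma=\frac12$ and $s^2\le\frac18$. A particle consists of a point $Z=(X,M)$ in phase space and a chirp $\theta$. It represents the Gaussian packet
\[
\chi(x)=(2\pi s^2)^{-1/4}\exp\Big[-\frac{(x-X)^2}{4s^2}+\frac{i\theta(x-X)^2}{2}+iMx\Big],
\]
which has mean $Z$ and covariance
\[
\Sigma=\begin{pmatrix}s^2&\theta s^2\\ \theta s^2&\Pi\end{pmatrix},\qquad \Pi=\sigma^2+\theta^2s^2 .
\]
The particle and its weight $w$ evolve according to
\begin{align}
dZ&=f(Z)dt+K_0(dy-cXdt)+(S-K_0K_0\T)^{1/2}dU,\label{pf}\\
\dot\theta&=-G-\mu\theta,\qquad G=\min\{uV''(X),\ \mu D/4\},\label{theta}\\
dw&=cXw\,dy.\label{weight}
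\end{align}
Here $U$ is a planar Wiener process private to the particle, $K_0=cs^2(1,\theta)$, and
\begin{equation}\label{S}
S=\mathbf D+\begin{pmatrix}2\theta s^2&\Pi+(\mu-\Gamma)\theta s^2\\ \Pi+(\mu-\Gamma)\theta s^2&2\mu\theta^2s^2-2\Gamma\Pi\end{pmatrix}.
\end{equation}
We start from $\theta=0$, so $-D/4\le\theta\le0$ at all times. Lemma~\ref{unravel} below shows that $S\ge K_0K_0\T$.

The initial $Z$ is drawn from a prior $\nu$ with finite moments. We call $\nu$ \emph{matched} if the initial quantum state is $\int|\chi\rangle\langle\chi|\,d\nu$. The thermal state of the linear trap has a matched Gaussian prior, because its variance $\bar n+\frac12$ exceeds both $s^2$ and $\sigma^2$.

Equations (\ref{pf})--(\ref{weight}) form an ordinary particle filter for a hidden diffusion with correlated process and measurement noise~\cite{BC}. Let $P$ be the law of this classical model, in which $dy-cXdt$ is a Wiener increment. The model does not explode, because on each grid interval the drift of $E_0=M^2/2+uV(X)$ is at most a constant times $1+E_0$. As the number of particles increases, the weighted average of the packets converges to
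\[
\rho_P(t)=E_P\big[\,|\chi_t\rangle\langle\chi_t|\ \big|\ y_{[0,t]}\big].
\]
This is a valid density matrix, and it is the estimate that we compare with $\rho_c$.

The comparison uses four fictitious records $Y_1,\dots,Y_4$ in addition to $Y_0=y$. They belong to the proof and are not needed to run the filter. Put $\kappa^2=2D-c^2\ge0$ and $\beta^2=\mu/\Pi$, and define channels of the form (\ref{chan}) by
\begin{align*}
h_0&=cx,& v_0&=0,\\
h_1&=\kappa x,& v_1&=0,\\
h_2&=\beta p,& v_2&=(1-\beta^2\theta s^2,\,-\Gamma)/\beta,\\
h_3&=h_4=0,& (v_3\ v_4)&=N^{1/2},
\end{align*}
where $N=\mathbf D-\diag(\beta^2/4,D/2)-v_2v_2\T$. Define gains $K_j=v_j+\Sigma\nabla h_j$. Then $K_0$ is as above, $K_1=\kappa s^2(1,\theta)$ and $K_2=(1,\mu-\Gamma)/\beta$.

\begin{lemma}\label{unravel}
For every $\theta\in[-D/4,0]$, the matrix $N$ is positive definite, $\mathcal L=-i[\hat H,\cdot\,]+\sum_{j=0}^4\mathcal D[C_j]$, and $\sum_{j=0}^4K_jK_j\T=S$.
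\end{lemma}
\begin{proof}
Since $\frac14+\theta^2s^4=s^2\Pi$,
\begin{equation}\label{id}
\tfrac14\beta^2+v_{2,x}^2=\Pi/\mu-2\theta s^2+\mu s^2=[\sigma^2+(\theta-\mu)^2s^2]/\mu .
\end{equation}
Also $v_{2,p}^2=\Gamma^2\Pi/\mu$ and $|\theta-\mu|\le D/2$. The positive matrix $\diag(\beta^2/4,0)+v_2v_2\T$ therefore has trace at most $D/\mu^2+5D/32<D/2$. As $\mathbf D-\diag(0,D/2)\ge(D/2)I$, this proves $N>0$.

By (\ref{rule}), the five channels have total drift $\frac12h_2(v_2)z=-\Gamma z/2$. Their total covariance is $\diag(\beta^2/4,D/2)+v_2v_2\T+N=\mathbf D$. This proves the second claim.

For the third, $(c^2+\kappa^2)s^2=\mu$ gives
\[
\sum_jK_jK_j\T=\mu s^2(1,\theta)(1,\theta)\T+\frac\Pi\mu(1,\mu-\Gamma)(1,\mu-\Gamma)\T+N .
\]
Substituting (\ref{id}), $N_{xp}=\Gamma(\Pi/\mu-\theta s^2)$ and $N_{pp}=D+2k-\mu\sigma^2-\Gamma^2\Pi/\mu$ gives (\ref{S}).
\end{proof}

\section{Quantum and Classical Trajectories}\label{results}

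Both filters receive the same record $y$, produced by the quantum system, and the same control $u$. Their position estimates are $x_Q=\Tr[\hat x\rho_c]$ and $x_P=\Tr[\hat x\rho_P]$. An expectation $E$ without a subscript is taken under the physical law $Q$. Fix an integer $m\ge0$ and define
\begin{align}
R&=\sqrt{m+1}+\sup_t\big(E\,\Tr[\hat x^{8m+8}\rho_c(t)]\big)^{1/(8m+8)},\nonumber\\
\varepsilon&=\frac{8\gamma R\sqrt\mu}{D^{3/2}}+\frac{4\gamma R^2}{D}\Big(\frac{48\gamma R^2}{\mu D}\Big)^m,\label{eps}
\end{align}
where the supremum is over the times considered.

\begin{theorem}\label{main}
Assume (\ref{regime}) and a matched prior. For every feedback law and every $t>0$ the following hold.

(a) The position estimates satisfy
\begin{equation}\label{pos}
\frac1t\int_0^tE\,(x_Q-x_P)^2\,dt'\le\frac{\mu\varepsilon^2}{k\eta}.
\end{equation}

(b) The conditional states satisfy
\begin{equation}\label{state}
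\big(E\,B(\rho_c(t),\rho_P(t))^2\big)^{1/2}\le\varepsilon\big(\sqrt2+2\sqrt{\mu t}\,\big).
\end{equation}

(c) There is a mixture $\bar\rho(t)$ of Gaussian packets, depending on $y$, such that $E\,B(\rho_c(t),\bar\rho(t))^2\le2\varepsilon^2$.

If the initial state and the prior are arbitrary, with finite moments, then (\ref{pos}) holds for the upper limit as $t\to\infty$.
\end{theorem}

By (\ref{means}), part (b) also controls the estimates of momentum and energy, relative to their posterior uncertainties. For a linear trap $\varepsilon=0$, and the filter is exact.

\subsection{Results -- The Wigner Function Seen from a Particle}\label{Wigner}

Draw $Z_0$ from $\nu$ and prepare the packet $\chi_0$. For an unmatched prior, prepare the given initial state independently of $Z_0$ instead. Monitor all five channels, and let $\varrho$ be the state conditioned on $Z_0$ and all five records. Drive one particle with these records, using (\ref{theta}) and
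\begin{equation}\label{Z}
dZ=f(Z)dt+\sum_{j=0}^4K_j\big(dY_j-h_j(Z)dt\big).
\end{equation}
The particle's chirp sets the channels, so the unravelling is adaptive. We extend $P_0$, $Q$ and $P$ to laws of $(Z_0,Y_0,\dots,Y_4)$. Under $P$, all five bracketed increments in (\ref{Z}) are independent Wiener increments. By Lemma~\ref{unravel}, this is the classical model (\ref{pf}).

Neither $\mathcal L$ nor $C_0$ depends on the fictitious records. Taking the $P_0$-expectation of (\ref{lin}) given $y$ removes the terms with $j\ge1$ and leaves the linear SME of the original system. Thus $y$ has its correct law under $Q$, and Bayes' rule gives
\begin{equation}\label{avg}
\rho_c(t)=E[\varrho(t)\mid y_{[0,t]}].
\end{equation}

Under $Q$, the drift of $X$ is $\langle\hat p\rangle+\mu(\langle\hat x\rangle-X)$. The drift of $M$ is $-uV'(X)+\mu\theta(\langle\hat x\rangle-X)+(\mu-\Gamma)\langle\hat p\rangle-\mu M$. Under $P_0$ the same formulae hold with the quantum expectations set to zero. The gains are bounded, so $X$ and then $M$ have finite moments of all orders.

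We now measure position and momentum from the particle. Write
\[
(\xi,\zeta)=z-Z,\qquad q=\xi/s,\qquad r=(\zeta-\theta\xi)/\sigma .
\]
Then $[\hat q,\hat r]=2i$, and $\hat b=(\hat q+i\hat r)/2$ is a lowering operator whose vacuum is $\chi$. The part of the force that the particle omits is
\begin{equation}\label{delta}
\delta=u[V'(x)-V'(X)]-G\xi=u\gamma(3x\xi^2-2\xi^3)+(uV''(X)-G)\xi .
\end{equation}
For a function $\varphi$, let $\overline\varphi=E\int W\varphi\,dz$, where $W$ is the Wigner function of $\varrho$. For functions that do not involve $p$, this is an ordinary expectation over the position distribution and the records. We write $\|\cdot\|_l$ for the corresponding $L^l$ norms.

\begin{lemma}\label{loc}
For a matched prior, $\xi$ is Gaussian with mean zero and variance $s^2$ at every time, and $n(t)=E\langle\hat b^\dagger\hat b\rangle$ satisfies $n(t)\le\varepsilon^2$. For an arbitrary prior and initial state, $\limsup_{t\to\infty}n(t)\le\varepsilon^2$.
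\end{lemma}
\begin{proof}
Under $P_0$ the unnormalised Wigner function obeys
\[
d\tilde W=\mathcal G^*\tilde Wdt+\sum_j(h_j-v_j\cdot\nabla)\tilde WdY_j .
\]
Apply It\^o's rule to $\int\tilde W\varphi(z-Z,\theta)dz$, for $\varphi$ polynomial. The cross variation of $\tilde W$ and $Z$ contributes $-\sum_j(h_j(z)+v_j\cdot\nabla)(K_j\cdot\nabla)\varphi$ to the integrand. Collecting terms and taking expectations gives
\begin{equation}\label{ito}
\frac{d\overline\varphi}{dt}=\overline{F\cdot\nabla\varphi+\dot\theta\,\partial_\theta\varphi+\tfrac12A:\nabla^2\varphi+\tfrac{\gamma u}4x\,\partial_\zeta^3\varphi},
\end{equation}
where
\begin{align*}
F&=f(z)-f(Z)-\sum_jK_jh_j(z-Z),\\
A&=\mathbf D-\sum_jv_jv_j\T+\sum_j(K_j-v_j)(K_j-v_j)\T .
\end{align*}
The gains satisfy $\sum_jK_jh_j(z-Z)=\mu\xi(1,\theta)+\zeta(1,\mu-\Gamma)$. With (\ref{theta}) and (\ref{delta}), this gives
\[
F=\big(-\mu\xi,\ -\mu\zeta+\dot\theta\xi-\delta\big).
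\]
The momentum offset $\zeta$ has cancelled from the first component. For the second-order term,
\[
A=\diag(\beta^2/4,\mu\sigma^2)+\mu s^2(1,\theta)(1,\theta)\T+\beta^2(\theta s^2,\Pi)(\theta s^2,\Pi)\T=2\mu\Sigma .
\]
In the variables $(q,r)$ the terms in $\dot\theta$ cancel, and $\Sigma$ becomes the identity. If $\varphi(q,r)$ has degree at most two in $r$, the third derivative in (\ref{ito}) also vanishes. For these functions we have, exactly,
\begin{equation}\label{OU}
\frac{d\overline\varphi}{dt}=\mu\,\overline{(\partial_q^2-q\partial_q+\partial_r^2-r\partial_r)\varphi}-\frac1\sigma\,\overline{\delta\,\partial_r\varphi}.
\end{equation}

Taking $\varphi=q^l$ gives $d\overline{q^l}/dt=-l\mu\overline{q^l}+l(l-1)\mu\overline{q^{l-2}}$. The moments of the standard Gaussian are a stationary solution, and they attract every other solution. A matched prior starts at this solution, and these moments determine the distribution. This proves the claim about $\xi$.

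We can now bound $\delta$. H\"older's inequality and $u\le2$ give
\[
\|\delta\|_2\le2\gamma\big(3\cdot105^{1/4}s^2\|x\|_4+2\sqrt{15}\,s^3\big)+3^{1/4}s\,\|uV''(X)-G\|_4 .
\]
By (\ref{avg}), the moments of $x$ are those of the original system, so the first term is at most $20\gamma s^2R$. For the second, $\mu D/8\ge2$ implies
\[
0\le uV''(X)-G\le(6\gamma X^2-\mu D/8)_+\le6\gamma X^2\Big(\frac{48\gamma X^2}{\mu D}\Big)^m .
\]
Moreover $\|X\|_{8m+8}\le\|x\|_{8m+8}+s\sqrt{8m+8}\le R$. Therefore
\begin{equation}\label{db}
\frac s\mu\|\delta\|_2\le\frac{20\gamma Rs^3}{\mu}+\frac{8\gamma R^2s^2}{\mu}\Big(\frac{48\gamma R^2}{\mu D}\Big)^m\le\varepsilon .
\end{equation}

Finally, take $\varphi=(q^2+r^2-2)/4$, the Weyl symbol of $\hat b^\dagger\hat b$. Equation (\ref{OU}) becomes $\dot n=-2\mu n-s\,\overline{\delta r}$. The operators $\hat\delta$ and $\hat q$ are Hermitian and commute, so
\[
\overline{\delta r}=E\,\mathrm{Re}\langle\hat\delta\hat r\rangle=2E\,\mathrm{Im}\langle\hat\delta\hat b\rangle .
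\]
The Cauchy--Schwarz inequality for the state $\varrho$ bounds the modulus of this by $2\|\delta\|_2\sqrt n$. Hence
\[
\dot n\le-2\mu n+2s\|\delta\|_2\sqrt n\le-\mu n+\frac{s^2}{\mu}\|\delta\|_2^2 .
\]
With $n(0)=0$, (\ref{db}) gives $n\le\varepsilon^2$. For other initial conditions, the moments of $q$ converge to their Gaussian values. Then (\ref{db}) holds for the upper limit, and so does the bound on $n$.
\end{proof}

\subsection{Results -- Kullback--Leibler Divergence}\label{KLdiv}

The small excitation number limits how quickly the quantum records can be distinguished from classical ones.

\begin{proof}[Proof of Theorem~\ref{main}]
By Girsanov's theorem~\cite{LS}, $dP/dP_0$ has the form (\ref{dens}) with $h_j(Z)$ in place of $\langle\hat h_j\rangle$. The prior of $Z_0$ is the same under both laws. The divergence between $Q$ and $P$ on $[0,t]$ is therefore
\[
\KL_t=\frac12\int_0^tE\sum_j\big(\langle\hat h_j\rangle-h_j(Z)\big)^2dt'
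=\frac\mu2\int_0^tE\Big[\langle\hat q\rangle^2+\frac{\langle\hat\zeta\rangle^2}{\Pi}\Big]dt' .
\]
Since $\zeta=\sigma r+\theta sq$, we have $\langle\hat\zeta\rangle^2\le\Pi(\langle\hat q\rangle^2+\langle\hat r\rangle^2)$. Also $\langle\hat q\rangle^2+\langle\hat r\rangle^2=4|\langle\hat b\rangle|^2\le4\langle\hat b^\dagger\hat b\rangle$. Thus
\begin{equation}\label{KL}
\KL_t\le4\mu\int_0^tn\,dt'\le4\mu\varepsilon^2t .
\end{equation}

(a) Discard everything except $y$, which can only decrease the divergence. The innovation drift of $y$ is $cx_Q$ under $Q$ and $cx_P$ under $P$. As in~\cite{Tsang}, Girsanov's theorem then gives
\[
\frac{c^2}2\int_0^tE\,(x_Q-x_P)^2dt'\le\KL_t .
\]
No integrability of $x_P$ is needed here: stop the record when $\int(x_Q-x_P)^2dt'$ reaches a given level, and let that level increase. Using (\ref{KL}) and $c^2=8k\eta$ gives (\ref{pos}). For arbitrary initial conditions, combine the first inequality in (\ref{KL}) with the last statement of Lemma~\ref{loc}.

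(c) Put $\bar\rho=E[\,|\chi\rangle\langle\chi|\mid y]$. Because $\chi$ is the vacuum of $\hat b$,
\[
B(\varrho,|\chi\rangle\langle\chi|)^2\le2\big(1-\langle\chi|\varrho|\chi\rangle\big)\le2\langle\hat b^\dagger\hat b\rangle .
\]
Joint convexity and (\ref{avg}) give $E\,B(\rho_c,\bar\rho)^2\le2n\le2\varepsilon^2$.

(b) The states $\bar\rho$ and $\rho_P$ are mixtures of the same packets. Their mixing distributions are $Q(\cdot\mid y)$ and $P(\cdot\mid y)$. By monotonicity,
\[
B(\bar\rho,\rho_P)^2\le\int\Big(\sqrt{dQ(\cdot\mid y)}-\sqrt{dP(\cdot\mid y)}\Big)^2\le\KL\big(Q(\cdot\mid y)\,\|\,P(\cdot\mid y)\big).
\]
By the chain rule, the expectation of the right side is at most $\KL_t\le4\mu\varepsilon^2t$. The triangle inequality and (c) give (\ref{state}).
\end{proof}

\subsection{Results -- Dependence on Temperature}\label{temp}

Fix $\Gamma$, $k$ and $\eta$, and let $\bar n\to\infty$. Suppose that the position moments are at most of thermal size:
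\begin{equation}\label{mom}
\sup_tE\,\Tr[\hat x^{2l}\rho_c(t)]\le c_l\,\bar n^{\,l}\qquad(l=1,2,\dots).
\end{equation}

\begin{corollary}\label{cor}
Under (\ref{mom}), with a matched prior, the time-averaged root-mean-square position error is $O(\epsilon)$ uniformly in $t$. The root-mean-square Bures error is $O(\epsilon(1+\sqrt t))$. Here

(i) $\epsilon=\bar n^{-1+a}$ for fixed $\gamma$ and any $a\in(0,1)$, with $\mu=\bar n^a$;

(ii) $\epsilon=\bar n^{-2}$ for $\gamma=\gamma_1/\bar n$ with $\gamma_1$ fixed, with $\mu=2$.
\end{corollary}
\begin{proof}
We have $R=O(\sqrt{\bar n})$ and $D\sim\Gamma\bar n$. In case (i), take $m\ge1/a$. The two terms in (\ref{eps}) are $O(\bar n^{-1+a/2})$ and $O(\bar n^{-1})$. In case (ii), take $m=1$. Both terms are $O(\bar n^{-2})$.
\end{proof}

Case (ii) is the semiclassical limit. If $x$ and $p$ are measured in units of $\sqrt{\bar n}$, the potential and the diffusion are of order one, and the effective Planck constant is $1/\bar n$.

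Some condition like (\ref{mom}) is natural when the feedback is arbitrary, since feedback can heat the bead. Without feedback, the condition holds in both cases of the corollary.

\begin{proposition}\label{moments}
Let $u\equiv1$, $\bar n\ge1$ and $\gamma\bar n\ge\gamma_1>0$, and start from the thermal state of the linear trap. Then (\ref{mom}) holds, with $c_l$ depending only on $l$, $\Gamma$, $k$ and $\gamma_1$.
\end{proposition}
\begin{proof}
The mean state obeys the master equation. Put $\Omega=\sqrt{\gamma\bar n}$, and measure $x$ in units of $\sqrt{\bar n}$ and $p$ in units of $\Omega\sqrt{\bar n}$. Planck's constant becomes $\hbar'=1/(\Omega\bar n)$, and (\ref{G}) becomes
\[
\mathcal G=\mathcal G_0+\frac{D}{2\bar n}\partial_x^2+\frac{D+2k}{2\bar n\Omega^2}\partial_p^2+\frac{x\,\partial_p^3}{4\Omega\bar n^2},\qquad
\mathcal G_0=\Omega(p\partial_x-x^3\partial_p)-\Big(\frac x\Omega+\Gamma p\Big)\partial_p .
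\]
The polynomial
\[
\Phi=1+\frac{p^2}2+\frac{x^4}4+\frac{x^2}{2\Omega^2}+\frac{\Gamma xp}{2\Omega}\ \ge\ 1+\frac{p^2+x^4}4
\]
satisfies $\mathcal G_0\Phi=-\Gamma(\Phi-1)-\Gamma x^4/4$.

To use pointwise inequalities we pass to the Husimi function, which is nonnegative. It is the convolution of $W$ with a Gaussian of variance $\hbar'/2$ in each variable. Its generator $\mathcal G^H$ is obtained from $\mathcal G$ by the substitutions $x\to x-\frac{\hbar'}2\partial_x$ and $p\to p-\frac{\hbar'}2\partial_p$. Each new term carries a factor $\hbar'$, and $\Omega\hbar'\le1$. Thus $\mathcal G^H-\mathcal G_0$ is a finite sum of terms $x^ip^j\partial_x^{i'}\partial_p^{j'}$ with uniformly bounded coefficients.

Give $x$ degree one and $p$ degree two. Each of these terms lowers the degree by at least one, and $\Phi^l$ has degree $4l$. Consequently
\[
\mathcal G^H\Phi^l\le-l\Gamma\Phi^l+C\Phi^{l-1/4}\le-\tfrac12l\Gamma\Phi^l+C' .
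\]
The Husimi mean of $\Phi^l$ is uniformly bounded initially, and hence at all times. By Jensen's inequality, the even Husimi moments of $x$ dominate those of the state.
\end{proof}

The choice of classical model matters. The motion model in~\cite{RMRU} has $dx=p\,dt$ and momentum noise of variance $(2k+2\Gamma k_BT)dt$, whereas (\ref{G}) has thermal noise in both variables. At high temperature this difference is not negligible.

\begin{proposition}\label{old}
Let $\gamma=0$ and $u\equiv1$. In the steady state and the large-particle limit, the position estimate of the filter in~\cite{RMRU} differs from $x_Q$ by at least a constant times $\bar n^{3/8}$ in root mean square, as $\bar n\to\infty$.
\end{proposition}
\begin{proof}
Both filters are Kalman filters. With $J=|1-\omega^2+i\Gamma\omega|^2$, the true and assumed spectra of $\dot y$ are
\[
\Psi=1+\frac{c^2[D+2k+D(\omega^2+\Gamma^2)]}{J},\qquad \Psi'=1+\frac{c^2(2k+2\Gamma k_BT)}{J}.
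\]
The transfer functions $g,g'$ from the record to the two innovations satisfy $|g|^2\Psi=|g'|^2\Psi'=1$. The innovations differ by $c$ times the difference of the estimates. The mean-square difference is therefore
\[
\frac1{2\pi c^2}\int|g'-g|^2\Psi\,d\omega\ge\frac1{2\pi c^2}\int\big(\sqrt{\Psi/\Psi'}-1\big)^2d\omega .
\]
For $\bar n^{1/4}\le\omega\le2\bar n^{1/4}$, $\Psi'$ is bounded and $\Psi$ is of order $\bar n^{1/2}$. This interval contributes at least a constant times $\bar n^{3/4}$.
\end{proof}

\subsection{Discussion of Results}\label{discussion}

The mismatch in Proposition~\ref{old} is linear, and the usual truncated Wigner equations also remove it. The packets, the chirp and the corrected diffusion (\ref{S}) are what allow the nonlinear error to be bounded. The truncation of $G$ keeps the unravelling physical where the quartic trap is very stiff.

Position tracking is uniform in time without any assumption about filter stability or the absence of chaos. The reason is that the tracking error is controlled by the rate of growth of relative entropy, and that rate is bounded. Part (c) of the theorem is also uniform in time. It shows that any Wigner negativity in $\rho_c$ can be removed by a change of root-mean-square trace norm at most $2\sqrt2\,\varepsilon$. Positive weights therefore lose little in this regime.

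The proof of (b) also works with no conditioning. For $u\equiv1$, it then compares the solution of the master equation with a Gaussian mixture driven by an autonomous classical diffusion. In case (ii) of Corollary~\ref{cor}, the trace-norm error is $O(\hbar^2(1+\sqrt t))$, where the bounds of~\cite{HRR1,HRR2,Li} are linear in $t$. Those papers compare with the uncorrected Fokker--Planck equation, and they cover several degrees of freedom and weaker diffusion, which we do not.

Three limitations remain. First, the bound on the full state grows with time, and we have not proved that it can be made uniform. Second, the theorem bounds the error of the classical model. The usual sampling and time-step errors of a particle filter are additional. Third, (\ref{id}) shows that $N_{xx}\le D-1$ at $\theta=0$, so the construction needs $D\ge1$ however its constants are chosen. It does not cover the examples simulated in~\cite{RMRU}, for which $D$ is about $0.25$ or less, and it does not represent negative quasi-probabilities.

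\section{Summary and Conclusions}\label{conclusions}

We have constructed a classical particle filter for a continuously measured quartic oscillator under feedback, and proved explicit bounds on its distance from the optimal quantum filter. Its time-averaged position error is bounded independently of the length of the run, and its error in the full state grows at most as the square root of time. When the position moments are of thermal size, both errors vanish as the temperature rises. Classical tracking thus has a guaranteed accuracy at the high temperatures where direct integration of the SME is most expensive.

\end{document}
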